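\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\mon}{\mathfrak{C}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Interpolative fusions preserve $\NSOP$]{A short proof that interpolative fusions over a stable reduct preserve $\NSOP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruckman, Tran and Walsberg proved that an interpolative fusion of $\NSOP$ theories over a stable reduct is $\NSOP$, provided each theory satisfies a strengthened independence theorem. We give a short proof that does not need this hypothesis. It uses the ordinary independence theorem, ultrapowers, and local character in the stable reduct. We also obtain their description of Kim-independence in the fusion without the extra hypothesis.
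\end{abstract}

\maketitle

\section{Introduction}

Let $(L_i)_{i\in I}$, with $0\notin I$, be languages with the same sorts and pairwise intersection $L_0$, and put $L=\bigcup_i L_i$. Let $T_i$ be $L_i$-theories with the same set $T_0$ of $L_0$-consequences. A model of $\bigcup_i T_i$ is \emph{interpolative} if the following holds, with parameters allowed. Whenever $J\subseteq I$ is finite and $(X_i)_{i\in J}$ are $L_i$-definable sets with empty intersection, there are $L_0$-definable sets $Y_i\supseteq X_i$ with empty intersection. If the interpolative models form an elementary class, their theory $T^*$ is the \emph{interpolative fusion} \cite{KTW1}. When the $T_i$ are model complete, $T^*$ is the model companion of their union. An incomplete theory is called stable, or $\NSOP$, if all its completions are.

\begin{theorem}\label{A}
Suppose that $T^*$ exists, $T_0$ is stable, and every $T_i$ is $\NSOP$. Then $T^*$ is $\NSOP$.
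\end{theorem}

\begin{theorem}\label{B}
Under the same hypotheses, $A$ and $B$ are Kim-independent over a model $M$ in $T^*$ if and only if $\acl(MA)$ and $\acl(MB)$ are Kim-independent over $M$ in every $T_i$. Here $\acl$ is algebraic closure in $T^*$, with the imaginary sorts of $T_0$ included.
\end{theorem}

\subsection*{Previous results}
Preservation of $\NSOP$ under particular generic constructions was proved by Kruckman and Ramsey \cite{KrR} and by d'Elb\'ee \cite{dE}; see also Je\v{r}\'abek \cite{J}. The best general result known to us is due to Kruckman, Tran and Walsberg \cite[Theorems 1.1 and 4.6]{KTW2}. They prove Theorems \ref{A} and \ref{B} under an additional hypothesis, the \emph{$T_0$-generic independence theorem}. It requires that the independence theorem in each $T_i$, for algebraically closed sets $A,B,C$ containing the base model, have a solution in which
\[
\acl_i(AB)\ind_{AB}\acl_i(AC)\acl_i(BC)
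\]
and the two symmetric conditions hold in $T_0$. They verify this hypothesis in several cases, including when $T_i$ is stable and when $T_0$ has disintegrated forking.

Their proof first describes types and algebraic closure in $T^*$, and then checks a Kim--Pillay style list of axioms. It uses strengthened forms of extension and, for the disintegrated case, of the independence theorem, which are developed in \cite[Appendix C]{KTW2}.

\subsection*{What is new}
We remove the additional hypothesis, and with it the separate arguments for special cases. For example, the expansion by a generic subspace over a finite field is a fusion over a stable reduct, so it preserves $\NSOP$. This was left open in \cite[\S6.6]{KTW2}.

The proof is also simpler. Theorem \ref{A} follows from three short lemmas (Sections \ref{s:tri} and \ref{s:A}), which use no algebraic closure and no imaginaries. Theorem \ref{B} takes two more (Section \ref{s:B}). The proofs rely on no result about fusions from the literature.

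The idea is as follows. To amalgamate three models of $T^*$, it suffices to amalgamate them in each $T_i$ so that the results agree in $T_0$. We replace one of the three models by many independent copies, and apply the ordinary independence theorem to all the copies at once. By local character, some copy ends up in general position in $T_0$, and general position is unique.

Choosing a good member of a long independent sequence is a device from \cite{KrR} and \cite[Appendix C]{KTW2}, where it gives pairwise independence. The new point is that it gives the full three-way independence when one of the models is an ultrapower, and that this case suffices. We do not settle whether the $T_0$-generic independence theorem always holds.

\section{Conventions and standard facts}

We work in a monster model $\mon$ whose reducts are also monster models. Sets and models are small, and are enumerated when we speak of their types. The symbol $\ind$ and the unqualified word \emph{independent} always refer to forking in the stable theory $T_0$. We write $a\ind^u_Z b$ if $\tp(a/Zb)$ is finitely satisfiable in $Z$. A \emph{coheir sequence over $Z$} is a Morley sequence over $Z$ of a global type finitely satisfiable in $Z$. Such a sequence is independent over $Z$.

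\subsection*{Stability}
We use the usual forking calculus \cite{P}. In particular, types over models are stationary, and their nonforking extensions are coheirs. We record two standard consequences.

\begin{itemize}
\item[(S1)] If $(Y_l)_l$ is independent over $Z$ and $X$ is any set, then $Y_l\ind_Z X$ for all but at most $|X|+|L_0|+\aleph_0$ indices $l$.
\item[(S2)] An $L_0$-type over $Z$ that is finitely satisfiable in $Z$ is stationary.
\end{itemize}
The first is local character. For the second, the type has a global extension finitely satisfiable in $Z$. This extension is nonforking and $Z$-invariant, and all global nonforking extensions are conjugate over $Z$.

\subsection*{Kim-independence}
In an $\NSOP$ theory, Kim-independence $\ind^K_M$ over a model $M$ has the following properties \cite[\S\S3, 5, 6]{KR1}.

\begin{itemize}
\item[(K1)] It is invariant, monotone and symmetric, satisfies extension, and is implied by $\ind^u_M$. It is unchanged by taking algebraic closures over $M$. It satisfies the \emph{independence theorem}: if $a\equiv_M a'$, $a\ind^K_M b$, $a'\ind^K_M c$ and $b\ind^K_M c$, then some $a''\ind^K_M bc$ realizes $\tp(a/Mb)\cup\tp(a'/Mc)$.
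\item[(K2)] Let $(b_j)_j$ be an infinite coheir sequence over $M$ in $\tp(b/M)$. Then $a\ind^K_M b$ if and only if some $a'$ satisfies $a'b_j\equiv_M ab$ for all $j$ (\emph{Kim's lemma}). In that case one can also arrange $a'\ind^K_M(b_j)_j$ (the \emph{chain condition}).
\end{itemize}
By (K2), Kim-independence passes to reducts. In a stable reduct it therefore implies $\ind_M$.

We use the following criterion of Chernikov and Ramsey \cite[Theorem 5.7]{CR}.

\begin{itemize}
\item[(CR)] A complete theory is $\NSOP$ if and only if the following holds for every model $M$. If $ab\equiv_M a'c$, $b\ind^u_M a$, $c\ind^u_M a'$ and $c\ind^u_M b$, then there is $a''$ with $a''b\equiv_M a''c\equiv_M ab$.
\end{itemize}
We also use \emph{left extension} for coheirs \cite[\S3.1]{KR1}: if $b\ind^u_M a$, then for every $d$ there is $d'\equiv_{Mb}d$ with $bd'\ind^u_M a$.

\subsection*{Ultrapowers}
Let $U$ be an ultrafilter and embed $\mon$ diagonally in $\mon^U$. For $Y\subseteq\mon$, let $Y^U\subseteq\mon^U$ be the set of classes of $Y$-valued functions.

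\begin{itemize}
\item[(U1)] $\tp(Y^U/\mon)$ is finitely satisfiable in $Y$.
\item[(U2)] If $M$ is a model and $Y\ind_M Z$, then $Y^U\ind_{M^U}Z^U$.
\end{itemize}
Both follow from \L o\'s's theorem. For (U2), the $L_0$-type of $Y$ over $MZ$ is finitely satisfiable in $M$, and we choose witnesses in $M$ coordinate by coordinate.

\section{Amalgamating a triangle}\label{s:tri}

In this section we work in a single complete $\NSOP$ theory with a stable reduct $T_0$.

A \emph{triangle} over a model $M$ consists of three elementary extensions $A,B,C$ of $M$, its \emph{vertices}, and three models $D,E,F$, its \emph{faces}, with elementary embeddings over $M$
\[
A,B\prec D,\qquad A,C\prec E,\qquad B,C\prec F.
\]
We require that
\[
A\ind^K_M B\ \text{ in }D,\qquad A\ind^K_M C\ \text{ in }E,\qquad C=M^U,\quad F=B^U
\]
for some ultrafilter $U$, with the natural embeddings of $B$ and $M^U$ in $B^U$. The faces are not assumed to lie in a common structure.

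A \emph{solution} is a triple of elementary embeddings of the faces into $\mon$ that agree on the vertices. We denote the images by the same letters. A solution is \emph{free} if
\[
E\ind_C F\qquad\text{and}\qquad D\ind_{AB}EF.
\]

Place $A$ in $\mon$. A \emph{fan} for $(A,B,D)$ is a family $(D_l)_{l<\kappa}$ of elementary copies of $D$ over $A$ such that the corresponding copies $B_l$ of $B$ are independent over $M$ and
\[
A\ind^K_M\bigcup_{l<\kappa}B_l.
\]
Fans of every length exist, by the chain condition. A fan is \emph{free} if $(D_l)_l$ is independent over $A$. We say that $(A,B,D)$ \emph{has free fans} if it has free fans of every length.

\begin{lemma}[Existence]\label{exist}
Every triangle has a solution with $A\ind^K_M F$, $D\ind_B F$ and $E\ind_C F$. If $(A,B,D)$ has free fans, this solution can be chosen free.
\end{lemma}

\begin{proof}
Take a fan of length $\kappa>|E|+|L_0|+\aleph_0$, free in the second case. Put $P=\bigcup_l B_l$ and $G=\bigcup_l D_l$.

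\emph{Step 1: solve for all copies at once.} We find a copy $Q\subseteq\mon$ of $P^U$ over $P$ such that, writing $C'\subseteq Q$ for the copy of $C=M^U$,
\begin{equation}\label{Q}
AC'\equiv_M AC,\qquad A\ind^K_M Q,\qquad Q\ind_P G.
\end{equation}
Here the type of $AC$ is computed in $E$.

Let $(Q_j)_{j<\lambda}$ be a Morley sequence of $\tp(P^U/\mon)$ over $P$, with $\lambda>|G|+|L_0|+\aleph_0$. Let $C_j\subseteq Q_j$ be the copy of $M^U$. By (U1), the $Q_j$ are independent over $P$, and $(C_j)_j$ is a coheir sequence over $M$ with $(C_j)_j\ind^u_M P$.

The chain condition gives $A'\ind^K_M(C_j)_j$ with $A'C_j\equiv_M AC$ for all $j$. By the independence theorem and extension, $\tp(A/P)\cup\tp(A'/(C_j)_j)$ has a realization Kim-independent from $(Q_j)_j$ over $M$. After moving $(Q_j)_j$ by an automorphism over $P$, we may assume that this realization is $A$. By (S1), some $Q=Q_j$ satisfies \eqref{Q}.

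By \eqref{Q} we may embed $E$ in $\mon$ over $A$ so that $C=C'$. Let $F_l\subseteq Q$ be the copy of $B_l^U$. The isomorphism $B\to B_l$ over $M$ extends to an isomorphism $B^U\to B_l^U$ over $M^U$. Thus $(D_l,E,F_l)$ is a solution for every $l$, and $A\ind^K_M F_l$.

\emph{Step 2: choose a copy.} By (U1), $F_l\ind_{B_l}P$. Since $Q\ind_P G$, transitivity gives $F_l\ind_{B_l}D_l$. By (U2), the $F_l$ are independent over $C$. So by (S1), $F_l\ind_C E$ for all but fewer than $\kappa$ indices $l$. This proves the first assertion.

Now suppose that the fan is free, and put $G_l=\bigcup_{k\ne l}D_k$. Then $D_l\ind_{AB_l}G_l$. Since $Q\ind_P G$ and $P\subseteq B_lG_l\subseteq G$, we also have $D_l\ind_{B_lG_l}Q$. Hence
\begin{equation}\label{D}
D_l\ind_{AB_l}G_lQ.
\end{equation}
In particular the $D_l$ are independent over $AQ$. By (S1), $D_l\ind_{AQ}E$ for all but fewer than $\kappa$ indices $l$. For these $l$, transitivity with \eqref{D} gives $D_l\ind_{AB_l}EQ$. Any $l$ outside the two exceptional sets gives a free solution.
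\end{proof}

The next lemma is a case of the uniqueness of stable systems of models \cite[Chapter XII]{Sh}. The ultrapower gives a quick proof.

\begin{lemma}[Uniqueness]\label{unique}
In the stable theory $T_0$, any two free solutions of a triangle have the same type.
\end{lemma}

\begin{proof}
The condition $E\ind_C F$ determines $\tp(EF)$, by stationarity over $C$. So, after identifying the two copies of $D$, both copies of $EF$ realize the same type $p$ over $AB$, and both are independent from $D$ over $AB$. By (S2), it suffices to show that $p$ is finitely satisfiable in $AB$.

We realize $p$ in an elementary extension of $D^U$, which already contains $F=B^U$ and $C=M^U$. We have $A\ind_M C$ both in $E$ and in $A^U$. By stationarity over $M$, we can therefore embed $E$ over $AC$. By extension, we can do so with $E\ind_{A^U}D^U$. By (U2), $A^U\ind_C F$. Hence $E\ind_C F$, so $EF$ realizes $p$.

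Suppose that $\varphi(e,f,d)$ holds, with $e$ from $E$, $f$ from $F$ and $d$ from $AB$. As $\tp(E/D^U)$ is finitely satisfiable in $A^U$, we may replace $e$ by a tuple from $A^U$. By \L o\'s's theorem, we may then replace $e$ and $f$ by tuples from $A$ and $B$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

Now let $\mon\models T^*$. Types, models and elementary maps refer to $L$ unless stated otherwise. We write $\tp_i$, $\equiv^i$ and $\ind^i$ for types, equality of types and Kim-independence in the $L_i$-reduct. Put
\[
A\ind^*_M B\quad\Longleftrightarrow\quad A\ind^i_M B\ \text{ for all }i\in I.
\]
The definition of a fusion enters only through the following known lemma (\cite{KTW1}, \cite[\S2.1]{KTW2}), which we prove directly.

\begin{lemma}\label{fusion}
Let $N\prec\mon$.
\begin{enumerate}
\item[(a)] Complete $L_i$-types $p_i$ over $N$ $(i\in I)$ with the same restriction to $L_0$ have a common realization.
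\item[(b)] A map $N\to\mon$ that is $L_i$-elementary for every $i$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a small substructure of $\mon$ \emph{good} if it is interpolative and is an $L_i$-elementary substructure for every $i$. We prove (a) for all good $N$. Suppose that finitely many formulas $\varphi_i\in p_i$, for distinct $i$, have no common solution in $N$. Then they imply $L_0(N)$-formulas $\psi_i$ with no common solution. But all the $\psi_i$ belong to the common restriction of the $p_i$, a contradiction. Compactness gives (a).

Let $f\colon N\to N'$ be an isomorphism of good substructures, and let $N\subseteq H\prec\mon$. Applying (a) to the types $f(\tp_i(H/N))$ extends $f$ to an isomorphism of $H$ with a good substructure. So the isomorphisms between good substructures form a back-and-forth system, and are therefore elementary. This proves (b).
\end{proof}

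\begin{corollary}\label{amalg}
Consider a diagram of models of $\mathrm{Th}(\mon)$ as in the definition of a triangle, with $\ind^*$ in place of $\ind^K$. Suppose that $(A,B,D)$ has free fans in each $T_i$. Then the diagram has a solution with $A\ind^*_M F$.
\end{corollary}

\begin{proof}
Place $F$ in $\mon$. For each $i$, Lemma \ref{exist} and an $L_i$-automorphism give a free solution $(D_i,E_i,F)$ of the $L_i$-reduct, in which the copy $A_i$ of $A$ satisfies $A_i\ind^i_M F$. By Lemma \ref{unique}, the types $\tp_i(D_iE_i/F)$ have the same restriction to $L_0$. By Lemma \ref{fusion}(a) they have a common realization. By Lemma \ref{fusion}(b), the resulting embeddings of $D$ and $E$ are elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $M,a,a',b,c$ be as in (CR). Choose ultrafilters $W$ and $U$ on tuples from $M$ whose average types over $Ma$ and over $Mb$ are $\tp(b/Ma)$ and $\tp(c/Mb)$, respectively. Let $A$ be a model containing $Ma$, and put
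\[
B=M^W,\qquad D=A^W,\qquad C=M^U,\qquad F=B^U.
\]
Let $b^*$ in $B$ and $c^*$ in $C$ be the classes of the identity functions. By \L o\'s's theorem, $ab^*\equiv_M ab$ and $b^*c^*\equiv_M bc$.

By (U1), $B\ind^u_M A$, so in particular $b^*\ind^u_M A$. Since $b^*\equiv_M c^*$, left extension lets us embed $A$ and $C$ over $M$ in a model $E$ in which $ac^*\equiv_M ab$ and $C\ind^u_M A$. By (K1), $A\ind^*_M B$ in $D$ and $A\ind^*_M C$ in $E$.

Let $(D_l)_l$ be a Morley sequence of $\tp(A^W/\mon)$ over $A$, of any length, and let $B_l\subseteq D_l$ be the copy of $M^W$. By (U1), the $D_l$ are independent over $A$, the $B_l$ are independent over $M$, and $(B_l)_l\ind^u_M A$. So $(D_l)_l$ is a free fan in every $T_i$.

Corollary \ref{amalg} now gives a solution. In it, $ab^*\equiv_M ac^*\equiv_M ab$ and $b^*c^*\equiv_M bc$. Moving $b^*c^*$ to $bc$ over $M$ verifies (CR).
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

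We iterate the amalgamation along a coheir sequence. The \emph{tower} of an ultrafilter $U$ over $M$ is given by
\[
N_0=M,\qquad N_{n+1}=N_n^U,\qquad C_n=M^U\subseteq N_n^U.
\]
We embed $\bigcup_n N_n$ in $\mon$ over $M$. Then $C_n$ realizes the restriction of $\tp(M^U/\mon)$ to $N_n$, so $(C_n)_n$ is a coheir sequence over $M$.

First we need a larger supply of free fans. Related statements appear in \cite[Lemma 3.2]{KR2} and \cite[Appendix C]{KTW2}. Ours follows from the first assertion of Lemma \ref{exist}.

\begin{lemma}\label{fans}
In the setting of Section \ref{s:tri}, let $M\prec A,B\prec D$ with $A\ind^K_M B$. If $A$ is isomorphic over $M$ to an ultrapower $M^U$, then $(A,B,D)$ has free fans.
\end{lemma}

\begin{proof}
Take the tower of $U$. We claim that for each $n$ there are $B'\equiv_M B$ and $D^0,\dots,D^{n-1}$ with
\begin{equation}\label{tower}
B'\ind^K_M N_n,\qquad C_kB'D^k\equiv_M ABD,\qquad D^k\ind_{C_k}N_n\qquad(k<n).
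\end{equation}
For $n=0$ take $B'=B$. Given these for $n$, let $G$ be a model containing them and $N_n$. Consider the triangle with vertices $B',N_n,C_n$ and faces $G,D,N_{n+1}$, where $B'$ and $C_n$ embed in $D$ as $B$ and $A$. Lemma \ref{exist} lets us move $G$ over $N_n$ and find a copy $D^n$ of $D$, forming a solution with
\[
B'\ind^K_M N_{n+1},\qquad G\ind_{N_n}N_{n+1},\qquad D^n\ind_{C_n}N_{n+1}.
\]
Transitivity gives \eqref{tower} for $n+1$.

Fix a length $\kappa$. Let $\pi(\bar x,A)$, where $\bar x=(x_l)_{l<\kappa}$, say that there is a family $(y_l)_{l<\kappa}$, independent over $A$, with $x_ly_l\equiv_A BD$ for all $l$. This is a partial type. Indeed, by stationarity, independence just prescribes the $L_0$-type of $(y_l)_l$ over $A$, and projections of type-definable sets are type-definable.

Take a coheir sequence $(B'_lD^0_l\dots D^{n-1}_l)_{l<\kappa}$ over $N_n$ of copies of the tuple in \eqref{tower}. For each $k<n$, the family $(D^k_l)_l$ is independent over $N_n$, and $D^k_l\ind_{C_k}N_n$. Hence it is independent over $C_k$. So $(B'_l)_l$ realizes $\bigcup_{k<n}\pi(\bar x,C_k)$.

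By compactness and Ramsey's theorem, $\bigcup_{k<\omega}\pi(\bar x,C_k)$ has a realization $\bar B$ such that $(C_k)_k$ is $M\bar B$-indiscernible. By Kim's lemma, $\bar B\ind^K_M C_0$. Move $C_0$ to $A$ over $M$, and let $(D_l)_l$ witness $\pi(\bar B,A)$. The $D_l$ are independent over $A$ and $B_l\ind_M A$, so the $B_l$ are independent over $M$. Thus $(D_l)_l$ is a free fan.
\end{proof}

Return to $\mon\models T^*$. As in the proof of \cite[Theorem 4.6]{KTW2}, add the imaginary sorts of the $L_0$-reduct to all the languages, so that $T_0$ eliminates imaginaries. Stability and $\NSOP$ are unaffected. Models remain interpolative: separate the preimages of the given sets by $L_0$-definable sets $Y_i$, and replace each $Y_i$ by the set of classes contained in it.

\begin{lemma}\label{ext}
Suppose that $A\ind^*_M B$, where $M\subseteq B=\acl(B)$, and let $H\supseteq B$ be a model. Then $A\ind^*_M H'$ for some $H'\equiv_B H$.
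\end{lemma}

\begin{proof}
First, $p=\tp(H/B)$ has a realization independent over $B$ from any given set. This is a standard argument (\cite{HP}, \cite{PT}, \cite[Appendix B]{KTW2}). If there is no such realization, then by compactness $p$ implies an $L_0$-formula $\delta(x,e)$ that divides over $B$ in $T_0$. The global $\delta$-types consistent with $p$ form a nonempty closed set, invariant under $\mathrm{Aut}(\mon/B)$. By stability this set has finitely many points of maximal Cantor--Bendixson rank. Let $r$ be one of them. Its canonical parameter has finite orbit over $B$, so it lies in $B$. Thus $r$ is invariant under $L_0$-automorphisms over $B$. This is impossible, since $r$ contains the dividing formula $\delta(x,e)$.

Let $D$ be a model containing $AB$. By the first paragraph, there are realizations $(H_l)_{l<\kappa}$ of $p$, independent over $B$, with $\kappa>|I|+|D|+|L|+\aleph_0$. For each $i$, extension in $T_i$ gives $A_iD_i\equiv^i_B AD$ with $A_i\ind^i_M(H_l)_l$. By (S1), some $H_l$ is independent from $\bigcup_i D_i$ over $B$. Since $L_0$-types over $B$ are stationary, the types $\tp_i(A_iD_i/H_l)$ agree on $L_0$. By Lemma \ref{fusion}, they have a common realization $A'D'$, and $A'D'\equiv_B AD$. As $A'\ind^*_M H_l$, moving $A'$ to $A$ over $B$ finishes the proof.
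\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, properties (K1) and (K2) hold in $T^*$. So we may assume that $A$ and $B$ are algebraically closed and contain $M$. If $A\ind^K_M B$, then $A\ind^*_M B$, since Kim-independence passes to reducts.

Conversely, suppose that $A\ind^*_M B$. Every set embeds elementarily over $M$ in an ultrapower of $M$. By Lemma \ref{ext} and symmetry, we may therefore enlarge $B$, and then $A$, so that each is isomorphic over $M$ to an ultrapower of $M$. Say $B\cong M^U$. Take the tower of $U$, and let $E$ be a model containing $AB$.

We find $A_n\equiv_M A$ with $A_n\ind^*_M N_n$ and $A_nC_k\equiv_M AB$ for all $k<n$. Put $A_0=A$. Given $A_n$, let $D$ be a model containing $A_nN_n$. By Lemma \ref{fans}, $(A_n,N_n,D)$ has free fans in every $T_i$. Apply Corollary \ref{amalg} to the vertices $A_n,N_n,C_n$ and the faces $D,E,N_{n+1}$, where $A_n$ and $C_n$ embed in $E$ as $A$ and $B$. We may take the solution to fix $N_{n+1}$. Let $A_{n+1}$ be the image of $A_n$.

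By compactness, some $A'$ satisfies $A'C_k\equiv_M AB$ for all $k$. By Kim's lemma, $A\ind^K_M B$.
\end{proof}

\subsection*{Remark}
The imaginaries of $T_0$ cannot be omitted from Theorem \ref{B}. Let $T_0$ be the theory of an equivalence relation with infinitely many classes, all infinite. For $i=1,2$, let $T_i$ add a binary relation defining a fixed-point-free involution $\sigma_i$ of the set of classes. In the fusion, algebraic closure on the home sort is trivial. Take $a$ whose class $[a]$ is disjoint from $M$ and has infinite orbit under $\sigma_2\sigma_1$, and take $b$ in the class $\sigma_2\sigma_1[a]$. Then $a$ and $b$ are Kim-independent over $M$ in $T_1$ and in $T_2$, but not in the fusion.

\end{document}
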